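\documentclass[reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Plo}{P_{\mathrm{low}}}
\newcommand{\Phg}{P_{\mathrm{high}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[$L^2$ well-posedness without renormalization]{The dispersion generalized Benjamin--Ono equation in $L^2$: a proof without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Herr, Ionescu, Kenig, and Koch that the equation
\begin{equation*}
\partial_tu+D^\al\partial_xu+\partial_x(u^2/2)=0,\qquad 1<\al<2,
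\end{equation*}
is globally well-posed for real-valued data in $L^2(\R)$. The proof needs no gauge transform, normal form, or parametrix. The low-high interactions are handled by localizing in the time frequency and estimating only the modulus of each localized piece.
\end{abstract}
\subjclass[2020]{Primary: 35Q53; Secondary: 35A01}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The subject of this paper is the initial-value problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu+D^\al\partial_xu+\partial_x(u^2/2)=0\text{ on }\R_x\times\R_t;\\
u(0)=\phi.
\end{cases}
\end{equation}
Here $\al\in(1,2)$ and $D^\al$ has symbol $|\xi|^\al$. We write $H^\sigma_r$ for the real-valued functions in $H^\sigma(\R)$, and $H^\infty_r=\cap_\sigma H^\sigma_r$. Smooth solutions conserve the $L^2$ norm:
\begin{equation}\label{mass}
\|u(t)\|_{L^2}=\|\phi\|_{L^2}.
\end{equation}
Our purpose is to give an elementary proof of the following theorem of Herr, Ionescu, Kenig, and Koch \cite{HIKK}.

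\begin{theorem}\label{main}
(a) For every $\phi\in H^\infty_r$ the problem \eqref{eq} has exactly one solution $u=S^\infty(\phi)$ in $C(\R:H^\infty_r)$.

(b) For every $T>0$ the map $\phi\mapsto S^\infty(\phi)|_{[-T,T]}$ has a unique continuous extension
\[
S^0_T:H^0_r\to C([-T,T]:H^0_r).
\]
It satisfies $\|S^0_T(\phi)(t)\|_{L^2}=\|\phi\|_{L^2}$ for $|t|\le T$.
\end{theorem}

The corresponding results for the KdV equation ($\al=2$) and the Benjamin--Ono equation ($\al=1$) are due to Bourgain \cite{Bo} and to Ionescu and Kenig \cite{IoKe}. The latter builds on Tao's gauge transform \cite{Tao}, and a later proof is in \cite{IfTa1}. For $\al\in(1,2)$, Picard iteration in $H^s$ fails \cite{MoSaTz} unless the low frequencies of the data are restricted, as in \cite{He}. Without such a restriction, energy methods give well-posedness for $s>2-\al$ \cite{Gu} and $s>1-\al/2$ \cite{MoVe}, and they reach $L^2$ when $\al>55/38$ \cite{MoZh}.

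We know of two proofs that reach $L^2$ for all $\al\in(1,2)$. The one in \cite{HIKK} applies a different gauge factor to each frequency block of size $\sqrt\lambda$, and requires a theory of multiplication by these factors in Bourgain-type spaces. The one of Ai and Liu \cite{AiLi} combines a pseudo-differential gauge transform, a normal form, and a wave packet parametrix for a flow with variable transport. The argument below is much shorter than either. It does not recover the extension to $s>3(1-\al)/4$ in \cite{AiLi} or the unconditional uniqueness in \cite{MoZh}.

The troublesome part of the nonlinearity is $b\,\partial_xu$, where $b$ is the low frequency part of $u$. On a wave of frequency $k+O(1)$ it acts essentially as multiplication by $ikb$. This factor is large but purely imaginary, so it rotates the phase and leaves the modulus alone. A gauge transform computes the phase and removes it. We never compute it. We keep $b\,\partial_x$ in the linear operator, and the only dispersive estimate we use is a bound on $\|fg\|_{L^2}$, which follows from the conservation laws for $|f|^2$ and $|g|^2$.

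To exploit this we must localize to frequencies $k+O(1)$, and the commutator of $b\,\partial_x$ with such a cutoff has size $|k|$. However, on the curve $\tau=\xi|\xi|^\al$ a unit interval in $\xi$ corresponds to an interval of length about $|k|^\al$ in $\tau$. A cutoff in $\tau$ on this scale commutes with $b\,\partial_x$ up to $O(|k|^{1-\al})$. Once it has been applied, a wider cutoff in $\xi$ acts only away from the curve, where the function is small. This argument replaces the renormalization, and we have not seen it elsewhere.

The other ingredients have precedents. Keeping a low frequency transport term in the linear flow is an idea of \cite{AiLi}. Estimating the linearized equation in a weaker norm is the approach of \cite{IfTa1,AiLi}. Our $L^2$ bound for products is an interaction Morawetz estimate in the sense of \cite{CoGrTz,PlVe}. Such estimates were used on unit frequency intervals, and for general dispersion relations, by Ifrim and Tataru \cite{IfTa2,IfTa3}; see also \cite{AiLi,TuZh}. The resonance argument goes back to \cite{Bo}. Controlling high modulations of the low frequency factor directly from the equation is as in \cite{MoVe}, and the extension operator \eqref{ext} is modeled on the one used in \cite{MoZh}. Gaining spatial regularity from a bound on $\partial_tu$ is a device of Kato \cite{Ka}.

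In section \ref{reduction} we deduce both parts of Theorem \ref{main} from a single estimate for a linear equation. In section \ref{spaces} we introduce the norms and reduce that estimate to Propositions \ref{embed} and \ref{nonlin}. Section \ref{local} contains the $L^2$ bound for products. The two propositions are proved in sections \ref{commutator} and \ref{bilinear}.

\section{Reduction to a linear a priori estimate}\label{reduction}

Let $\LL=\partial_t+D^\al\partial_x$. Constants implicit in $\lesssim$ depend only on $\al$. We start from the classical local theory, which follows from the energy method and makes no use of dispersion; see \cite{ABFS}.

\begin{proposition}\label{classical}
Assume $\phi\in H^\infty_r$. Then \eqref{eq} has a unique maximal solution $u\in C([0,T^*):H^\infty_r)$, with $T^*\in(0,\infty]$. It satisfies \eqref{mass}, and $\int_0^{T^*}\|\partial_xu\|_{L^\infty}\,dt=\infty$ if $T^*<\infty$.
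\end{proposition}

Everything else will follow from the next estimate.

\begin{proposition}\label{key}
There is $\ep_0=\ep_0(\al)>0$ such that the following holds. Assume $T\in(0,1]$, and $u_1,u_2\in C([0,T]:H^\infty_r)$ solve the equation in \eqref{eq} with $\|u_j(0)\|_{L^2}\le\ep_0$. If $w\in C([0,T]:H^\infty_r)$ solves
\begin{equation}\label{lin}
\LL w+\partial_x\Big(\frac{u_1+u_2}{2}\,w\Big)=0,
\end{equation}
then
\begin{equation*}
\sup_{t\in[0,T]}\|w(t)\|_{H^{-1/2}}\lesssim\|w(0)\|_{H^{-1/2}}.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The equation is invariant under $u\mapsto u(-x,-t)$ and under $u\mapsto\rho^\al u(\rho x,\rho^{\al+1}t)$, $\rho>0$. The second map multiplies the $L^2$ norm by $\rho^{\al-1/2}$.

(a) By these symmetries and \eqref{mass}, it is enough to show that $T^*>1$ when $\|\phi\|_{L^2}\le\ep_0$. Suppose $T^*\le1$. The function $w=\partial_tu$ solves \eqref{lin} with $u_1=u_2=u$, so $\partial_tu$ is bounded in $H^{-1/2}$ on $[0,T^*)$. Moreover
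\[
\|u^2\|_{H^{1/2}}\lesssim\|u\|_{L^\infty}\|u\|_{H^{1/2}}\lesssim\|u\|_{L^2}\|u\|_{H^1}.
\]
The equation therefore gives
\[
\|u\|_{H^{\al+1/2}}\lesssim\|u\|_{L^2}+\|\partial_tu\|_{H^{-1/2}}+\ep_0\|u\|_{H^{\al+1/2}}.
\]
Decreasing $\ep_0$ if necessary, we conclude that $u$ is bounded in $H^{\al+1/2}$. Since $\al+1/2>3/2$, the function $\partial_xu$ is bounded, which contradicts Proposition \ref{classical}.

(b) Write $S(t)\phi=S^\infty(\phi)(t)$. The difference $u_1-u_2$ of two solutions solves \eqref{lin}. After rescaling and iterating Proposition \ref{key} we obtain
\begin{equation}\label{lip}
\sup_{|t|\le T}\|S(t)\phi_1-S(t)\phi_2\|_{H^{-1/2}}\le C(T,r)\|\phi_1-\phi_2\|_{H^{-1/2}}\quad\text{if }\|\phi_j\|_{L^2}\le r.
\end{equation}
By density, $S$ extends to $H^0_r$. The extension satisfies \eqref{lip}, the map $t\mapsto S(t)\phi$ is continuous in $H^{-1/2}$, and $\|S(t)\phi\|_{L^2}\le\|\phi\|_{L^2}$ by weak lower semicontinuity. By \eqref{lip}, the identity $S(-t)S(t)\phi=\phi$ passes from $H^\infty_r$ to $H^0_r$. Hence $\|S(t)\phi\|_{L^2}=\|\phi\|_{L^2}$.

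If $(t_n,\phi_n)\to(t,\phi)$ in $\R\times H^0_r$, then $S(t_n)\phi_n\to S(t)\phi$ in $H^{-1/2}$. The $L^2$ norms also converge, so the convergence holds in $L^2$. Thus $S$ is continuous from $\R\times H^0_r$ to $H^0_r$. As $[-T,T]$ is compact, this gives the continuity of $S^0_T$. The extension is unique because $H^\infty_r$ is dense in $H^0_r$.
\end{proof}

\section{The normed spaces and the proof of Proposition \ref{key}}\label{spaces}

From now on $\|\cdot\|$ is the norm of $L^2(\R^2)$, $\jb{k}=1+|k|$, and
\[
\omega(\xi)=\xi|\xi|^\al,\qquad \delta=(\al-1)/2,\qquad\beta=1/2-\delta/16,\qquad M=2^{11}.
\]
We write plane waves as $e^{i(x\xi-t\tau)}$, so that $\LL$ has symbol $-i(\tau-\omega(\xi))$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Let $\DD=\cap_\sigma H^1(\R_t:H^\sigma)$. For $k\in\Z$, let $\DD_k$ consist of the functions in $\DD$ with spectrum in $[k-4M,k+4M]$.

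Fix smooth even functions $\eta,p:\R\to[0,1]$. We require that $\eta=1$ on $[-1,1]$, that $\eta$ is supported in $[-2,2]$, that $p$ is supported in $[-1,1]$, and that $\sum_{k\in\Z}p(\xi-k)=1$. Let $P_k$ have symbol $p(\xi-k)$, and set
\[
\Plo=\sum_{|k|<M}P_k,\qquad\Phg=1-\Plo,\qquad J=(1-\partial_x^2)^{1/4}.
\]
Let $L_k=6\jb{k}^\al$. For $L\ge L_k$ let $Q_{k,L}$ have symbol $\eta((\tau-\omega(k))/L)$. This operator acts only in the variable $t$. The mean value theorem and the inequality $|\omega(\xi)-\omega(k)|\ge\frac12|\xi-k|\max(|\xi|,|k|)^\al$ give
\begin{equation}\label{geom}
\begin{cases}
|\omega(\xi)-\omega(k)|\le L_k/2&\text{ if }|\xi-k|\le1;\\
|\omega(\xi)-\omega(k)|\ge 3L_k&\text{ if }|\xi-k|\ge M.
\end{cases}
\end{equation}
In particular, if $f$ has spectrum in $[k-1,k+1]$, then $|\tau-\omega(\xi)|\ge L/2$ on the Fourier support of $(1-Q_{k,L})f$. Hence
\begin{equation}\label{highmod}
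\|(1-Q_{k,L})f\|\le 2L^{-1}\|\LL f\|.
\end{equation}

For $f\in\DD$ we define
\begin{equation}\label{Ydef}
Y(f)^2=\|f\|^2+\|\operatorname{Re}(\overline f\,\LL f)\|_{L^1(\R^2)}.
\end{equation}
A term $iqf$ in $\LL f$, with $q$ real-valued, does not contribute to $Y(f)$, however large $q$ is. To have a triangle inequality, we let $\|\cdot\|_{Y_k}$ be the norm whose unit ball is the closed convex hull in $L^2(\R^2)$ of $\{f\in\DD_k:Y(f)\le1\}$. Thus $\|f\|\le\|f\|_{Y_k}\le Y(f)$ on $\DD_k$. For $f\in\DD$ with spectrum in $[k-1,k+1]$ we set
\[
\|f\|_{Z_k}=\|f\|_{Y_k}+\sup_{L\ge L_k}L^{1/2}\|(1-Q_{k,L})f\|,
\]
and for $w\in\DD$ we set
\[
\|w\|_Z^2=\sum_{k\in\Z}\|P_kw\|_{Z_k}^2,\qquad\|w\|_A=\|w\|_Z+\|\LL w\|_{L^2_tH^{-1}_x}.
\]
These norms are finite and continuous on $\DD$, since $\|w\|_Z\lesssim\|w\|+\|\LL w\|$ by \eqref{highmod}.

The unit balls of $Y_k$ and $Z_k$ are convex, balanced, and translation invariant. So convolution with an integrable kernel, in $x$ or in $t$, increases these norms at most by the $L^1$ norm of the kernel. In particular, $P_k$ and $Q_{k,L}$ are uniformly bounded. This remark also applies to any $C^1$ symbol $m(\xi)$, because for $|\xi-k|\le4M$
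\begin{equation}\label{kernel}
m(\xi)=\int_\R e^{ih\xi}K(h)\,dh,\qquad\|K\|_{L^1}\lesssim\sup_{|\zeta-k|\le8M}\big(|m(\zeta)|+|m'(\zeta)|\big).
\end{equation}
To see this, multiply $m$ by $\eta((\xi-k)/(4M))$ and use that the Fourier transform maps $H^1$ into $L^1$.

We say that $b\in\DD$ is \emph{$\ep$-admissible}, where $\ep\le1$, if $b$ is real-valued, vanishes for $|t|\ge2$, has spectrum in $[-M,M]$, and
\[
\|b\|_{L^\infty_tL^2_x}+\|\partial_tb\|_{L^\infty_tL^2_x}\le\ep.
\]
Then $|b|+|\partial_xb|+|\partial_tb|\lesssim\ep$ and $Y(b)\lesssim\ep$. For such $b$ let
\[
\LL_b=\LL+b\,\partial_x+\tfrac12(\partial_xb).
\]
The spatial part of $\LL_b$ is skew-symmetric. By the usual energy estimates, the equation $\LL_bw=0$ is solved by $w(t)=W_b(t)w(0)$, where $W_b(t)$ is unitary on $L^2$ and commutes with complex conjugation. The operators $W_b(t)^{\pm1}$ are bounded on each $H^\sigma$, uniformly in $t$. We define the Bourgain norms of this flow by
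\[
\|w\|_{X_b^\theta}=\|W_b(t)^{-1}w(t)\|_{H^\theta(\R_t:L^2_x)}.
\]
Thus $X^0_b=L^2(\R^2)$, and $X_b^{-\theta}$ is dual to $X_b^\theta$ under the pairing $\iint Fz\,dxdt$.

For $T\in[0,1]$ let $t^*$ be the point of $[0,T]$ nearest to $t$. We extend a function $w\in C^1([0,T]:H^\infty)$ to an element of $\DD$ by
\begin{equation}\label{ext}
E_Tw(t)=\eta(t)W_b(t)V(t),\qquad V(t)=W_b(t^*)^{-1}w(t^*).
\end{equation}
If $F\in L^2(\R^2)$ and $\LL_bw=F$ on $[0,T]$, we have the standard estimate
\begin{equation}\label{duhamel}
\sup_{t\in[0,T]}\|w(t)\|_{L^2}+\|E_Tw\|_{X_b^{1-\beta}}\lesssim\|w(0)\|_{L^2}+\|F\|_{X_b^{-\beta}}.
\end{equation}
Indeed, $V'=\mathbf 1_{[0,T]}W_b^{-1}F$. Since $0<\beta<1/2$, indicator functions of intervals are uniformly bounded multipliers on $H^{\pm\beta}(\R)$, see \cite{St}. This bounds $V'$ in $H^{-\beta}(\R:L^2)$. Pairing $V'$ with $\mathbf 1_{[0,t^*]}\in H^\beta$ then bounds $V$ in $L^\infty_tL^2_x$. Finally, $(\eta V)'=\eta'V+V'$.

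The next two propositions are proved in sections \ref{local}--\ref{bilinear}.

\begin{proposition}\label{embed}
There is $\ep_1=\ep_1(\al)>0$ such that, if $b$ is $\ep_1$-admissible and $w\in\DD$, then
\[
\|w\|_Z\lesssim\|w\|_{X_b^{1-\beta}}.
\]
\end{proposition}

\begin{proposition}\label{nonlin}
Assume that $b$ is $\ep_1$-admissible and $a,w\in\DD$. Then
\begin{align}
\|aw\|&\lesssim\|a\|_Z\|w\|_Z,\label{n0}\\
\big\|\partial_x[(\Phg a)^2]\big\|_{X_b^{-\beta}}&\lesssim\|a\|_A^2,\label{n1}\\
\|J^{-1}\partial_x(\Phg a\cdot Jw)\|_{X_b^{-\beta}}&\lesssim\|a\|_A\|w\|_Z.\label{n2}
\end{align}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{key}]
{\bf Step 1: the coefficients.} Let $u$ be one of $u_1,u_2$, and set $b(t)=\eta(t)\Plo u(t^*)$. The equation, \eqref{mass}, and the bound $\|\Plo\partial_x(u^2)\|_{L^2}\lesssim\|u\|_{L^2}^2$ show that $b$ is $C\ep_0$-admissible. We keep this $b$ fixed. For $T'\in[0,T]$ let
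\[
a=E_{T'}u,\qquad\mathcal N(T')=\|a\|_{X_b^{1-\beta}}.
\]
The function $\eta V$ in \eqref{ext} depends continuously on $T'$ in $H^1(\R:L^2)$. So $\mathcal N$ is continuous, and $\mathcal N(0)\lesssim\ep_0$.

For $t\in(0,T')$ we have $\LL a=-\partial_x(a^2/2)$. For $t\notin[0,T']$ we have
\[
\LL a=\eta'W_bV-b\,\partial_xa-\tfrac12(\partial_xb)a,
\]
which is $O(\ep_0)$ in $H^{-1}$ by \eqref{mass} and vanishes for $|t|\ge2$. Proposition \ref{embed} and \eqref{n0} therefore give
\begin{equation}\label{Abound}
\|a\|_A\lesssim\ep_0+\mathcal N(T')+\mathcal N(T')^2.
\end{equation}
On $[0,T']$ we have $u=b+\Phg a$, and so
\[
\LL_bu=b\,\partial_xb-\tfrac12(\partial_xb)a-\tfrac12\partial_x[(\Phg a)^2].
\]
The first two terms on the right are $O(\ep_0^2)$ in $L^2(\R^2)$. By \eqref{duhamel} and \eqref{n1}, $\mathcal N(T')\lesssim\ep_0+\|a\|_A^2$. If $\ep_0$ is small, this bound, \eqref{Abound}, and the continuity of $\mathcal N$ yield $\mathcal N(T)\lesssim\ep_0$. Hence $\|E_Tu\|_A\lesssim\ep_0$.

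{\bf Step 2: the linear equation.} Now let $b$ be the average of the two functions $b$ associated with $u_1$ and $u_2$ in Step 1, and let $a$ be the average of the two extensions. Then $b$ is $C\ep_0$-admissible, $\|a\|_A\lesssim\ep_0$, and $(u_1+u_2)/2=b+\Phg a$ on $[0,T]$. Let $y=E_T(J^{-1}w)$, where $E_T$ is formed with the new $b$. On $[0,T]$,
\[
\LL_by=\mathcal Ky-J^{-1}\partial_x(\Phg a\cdot Jy),\qquad\mathcal Ky=b\,\partial_xy+\tfrac12(\partial_xb)y-J^{-1}\partial_x(b\,Jy).
\]
On the Fourier side, the kernel of $\mathcal K$ is a constant multiple of
\[
\widehat b(\xi-\zeta,t)\Big[\frac{\xi+\zeta}{2}-\xi\,\frac{(1+\zeta^2)^{1/4}}{(1+\xi^2)^{1/4}}\Big].
\]
The bracket is bounded for $|\xi-\zeta|\le M$, so $\|\mathcal Ky\|\lesssim\ep_0\|y\|$ by Young's inequality. By \eqref{duhamel}, \eqref{n2}, and Proposition \ref{embed},
\[
\sup_{t\in[0,T]}\|w(t)\|_{H^{-1/2}}+\|y\|_{X_b^{1-\beta}}\lesssim\|w(0)\|_{H^{-1/2}}+\ep_0\|y\|_{X_b^{1-\beta}}.
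\]
The last term is finite, and it can be absorbed when $\ep_0$ is small.
\end{proof}

\section{Localized $L^2$ estimates}\label{local}

For $k,l\in\Z$ let $\gamma(k,l)=\jb{|k|-|l|}^{-\al/2}$.

\begin{lemma}\label{morawetz}
Assume $f\in\DD_k$ and $g\in\DD_l$. Then
\begin{equation}\label{bil}
\|fg\|\lesssim\gamma(k,l)\|f\|_{Y_k}\|g\|_{Y_l}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{morawetz}]
By convexity and Fatou's lemma, it is enough to prove $\|fg\|\lesssim\gamma(k,l)$ when $Y(f),Y(g)\le1$. Let $s_f=2\operatorname{Re}(\overline f\LL f)$, so that $\|s_f\|_{L^1}\le2$. Since $\frac{d}{dt}\int|f|^2dx=\int s_f\,dx$, we have $\|f\|_{L^\infty_tL^2_x}\lesssim1$. Bernstein's inequality then gives $\|f\|_{L^\infty}\lesssim1$. The same holds for $g$. Thus
\[
B:=\sup_{h\in\R}\|f(x+h,t)g(x,t)\|^2\lesssim1,
\]
and we may assume that $d=\big||k|-|l|\big|$ is large.

Apply \eqref{kernel} to $m(\xi)=\omega'(\xi)-\omega'(k)$. We obtain a kernel $K$ with $\|K\|_{L^1}\lesssim\jb{k}^{\al-1}$ such that, for $\xi,\zeta\in[k-4M,k+4M]$,
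\[
\frac{\omega(\xi)-\omega(\zeta)}{\xi-\zeta}=\omega'(k)+\int_0^1\!\int_\R e^{ih(\theta\xi+(1-\theta)\zeta)}K(h)\,dhd\theta.
\]
Writing $|f|^2$ as a double Fourier integral, we deduce the conservation law
\begin{equation*}
\begin{split}
&\partial_t|f|^2+\partial_x\big(\omega'(k)|f|^2+r_f\big)=s_f,\\
&r_f(x,t)=\int_0^1\!\int_\R K(h)f(x+\theta h,t)\overline{f(x-(1-\theta)h,t)}\,dhd\theta.
\end{split}
\end{equation*}
There is a similar law for $g$. Hence $I(t)=\iint_{x<x'}|f(x,t)|^2|g(x',t)|^2\,dxdx'$ satisfies
\begin{equation*}
\begin{split}
I'(t)={}&(\omega'(l)-\omega'(k))\int|fg|^2\,dx+\int\big(|f|^2r_g-r_f|g|^2\big)\,dx\\
&+\iint_{x<x'}\big(s_f(x)|g(x')|^2+|f(x)|^2s_g(x')\big)\,dxdx'.
\end{split}
\end{equation*}
We integrate over $t\in\R$, noting that $I(t)\to0$ as $|t|\to\infty$. The last term contributes $O(1)$. By the Cauchy--Schwarz inequality, the middle term contributes $O(\lambda^{\al-1}B)$, where $\lambda=\max(|k|,|l|)$. Since $|\omega'(k)-\omega'(l)|\ge d\lambda^{\al-1}$, we find
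\[
d\lambda^{\al-1}\|fg\|^2\lesssim1+\lambda^{\al-1}B.
\]
This applies to every translate of $f$, so we may replace $\|fg\|^2$ by $B$. For large $d$ it follows that $B\lesssim d^{-1}\lambda^{1-\al}\le d^{-\al}$.
\end{proof}

The weight $\gamma$ can be summed because $\al>1$.

\begin{lemma}\label{sum}
Assume $c^1,c^2,c^3\in\ell^2(\Z)$ are nonnegative, and $i\ne j$. Then
\[
\sum_{|k_1+k_2+k_3|\le3}\gamma(k_i,k_j)\,c^1_{k_1}c^2_{k_2}c^3_{k_3}\lesssim\|c^1\|_{\ell^2}\|c^2\|_{\ell^2}\|c^3\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sum}]
We may take $(i,j)=(1,2)$. On the summation set,
\[
\gamma(k_1,k_2)\lesssim\jb{k_1-k_2}^{-\al/2}+\jb{k_3}^{-\al/2}.
\]
Apply the Cauchy--Schwarz inequality, grouping the first weight with $c^3_{k_3}$ and the second weight with $c^1_{k_1}$, and use $\sum_n\jb{n}^{-\al}<\infty$.
\end{proof}

\section{Commutator estimates and the proof of Proposition \ref{embed}}\label{commutator}

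The following lemma takes the place of the gauge transform.

\begin{lemma}\label{core}
Assume that $b$ is $\ep$-admissible, with $\ep$ sufficiently small, and $w\in\DD$. Then
\[
\|w\|_Z^2\lesssim\|w\|\big(\|w\|+\|\LL_bw\|\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{core}]
Let $F=\LL_bw$. For $k\in\Z$ let $w_k=\sum_{|j-k|\le6M}P_jw$, define $F_k$ in the same way, and set
\[
G_k=\|w_k\|+\|F_k\|,\qquad y_k=\sum_{|j-k|\le6M}\|P_jw\|_{Z_j},\qquad e_k^2=\|w_k\|G_k+\ep^2y_k^2.
\]
We have $\sum_ke_k^2\lesssim\|w\|(\|w\|+\|F\|)+\ep^2\|w\|_Z^2$, and $\|w\|_Z$ is finite. So it suffices to prove
\begin{equation}\label{goal}
\|P_kw\|_{Z_k}\lesssim e_k.
\end{equation}
At frequencies $|\xi-k|\le5M$, the function $\LL w$ coincides with
\begin{equation}\label{frozen}
-ikb\,w_k+r_k,\qquad\text{where }\ r_k=F_k-b(\partial_x-ik)w_k-\tfrac12(\partial_xb)w_k.
\end{equation}
Clearly $\|r_k\|\lesssim G_k$. Since $b\in\DD_0$ and $Y(b)\lesssim\ep$, Lemma \ref{morawetz} gives
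\begin{equation}\label{smoothing}
|k|\,\|bw_k\|\lesssim\ep\jb{k}^{1-\al/2}y_k\lesssim\ep L_k^{1/2}y_k.
\end{equation}

{\bf Step 1: away from the characteristic curve.} Let $L\ge L_k$. Suppose that $f$ is obtained from $w$ by a space-time Fourier multiplier whose symbol is bounded by $1$ and supported in $\{|\xi-k|\le5M,\ |\tau-\omega(\xi)|\ge L/2\}$. Then $\|f\|\le\|w_k\|$. By \eqref{frozen} and \eqref{smoothing},
\[
L\|f\|^2\lesssim\|f\|\,\|\LL f\|\lesssim\|w_k\|G_k+\ep y_kL^{1/2}\|f\|.
\]
Consequently
\begin{equation}\label{far}
L\|f\|^2+\|f\|\,\|\LL f\|\lesssim e_k^2.
\end{equation}
This applies to $f=(1-Q_{k,L})P_kw$, and so it bounds the supremum in the definition of $\|P_kw\|_{Z_k}$. With $Q_k=Q_{k,L_k}$, it also gives $Y((1-Q_k)P_kw)\lesssim e_k$.

{\bf Step 2: near the characteristic curve.} Let $\widetilde P_k$ have symbol $\eta((\xi-k)/(2M))$, and let $v=Q_k\widetilde P_kw\in\DD_k$. Since $Q_kP_kw=P_kv$, the bound \eqref{goal} will follow from $Y(v)\lesssim e_k$. By \eqref{frozen},
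\begin{equation}\label{veq}
\LL v=-ikbv+Q_k\widetilde P_kr_k-ik\widetilde P_k[Q_k,b]w_k-ik[\widetilde P_k,b]Q_kw_k.
\end{equation}
We estimate the contribution of each term to $\|\operatorname{Re}(\overline v\,\LL v)\|_{L^1}$.

The first term contributes nothing, because $b$ is real.

The operator $Q_k$ is a convolution in $t$ on the scale $L_k^{-1}$, so
\[
\|[Q_k,b]\|_{L^2\to L^2}\lesssim L_k^{-1}\|\partial_tb\|_{L^\infty}\lesssim\jb{k}^{-1}.
\]
Thus the second and third terms are $O(G_k)$ in $L^2$. Since $\|v\|\le\|w_k\|$, they contribute $O(e_k^2)$.

For the last term, note that multiplication by $b$ shifts frequencies by at most $M$. So $[\widetilde P_k,b]$ annihilates the frequencies $|\xi-k|\le M$ and $|\xi-k|\ge5M$. We may therefore replace $Q_kw_k$ by the part $f$ of $Q_kw$ with frequencies $M\le|\xi-k|\le5M$. By \eqref{geom}, $|\tau-\omega(\xi)|\ge L_k$ on the Fourier support of $f$. Hence $\|f\|\lesssim\jb{k}^{-\al/2}e_k$ by \eqref{far}. If $\kappa$ denotes the kernel of $\widetilde P_k$, then $\|\kappa\|_{L^1}\lesssim1$ and
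\[
[\widetilde P_k,b]f(x,t)=\int_\R\kappa(h)\big(b(x-h,t)-b(x,t)\big)f(x-h,t)\,dh.
\]
Applying Lemma \ref{morawetz} to $v$ and the translates of $b$, we get
\[
|k|\,\big\|\overline v\,[\widetilde P_k,b]f\big\|_{L^1}\lesssim|k|\sup_{h}\|v(x,t)b(x-h,t)\|\,\|f\|\lesssim\jb{k}^{1-\al}Y(v)e_k.
\]
Altogether $Y(v)^2\lesssim e_k^2+Y(v)e_k$, and so $Y(v)\lesssim e_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embed}]
Decompose $W_b^{-1}w=\sum_NV_N$ dyadically in the time frequency, with $N=1,2,4,\dots$. Since $\LL_b(W_bV_N)=W_b\partial_tV_N$, Lemma \ref{core} gives
\[
\|W_bV_N\|_Z\lesssim N^{1/2}\|V_N\|\lesssim N^{\beta-1/2}\|w\|_{X_b^{1-\beta}}.
\]
These bounds are summable because $\beta<1/2$.
\end{proof}

\section{Bilinear estimates and the proof of Proposition \ref{nonlin}}\label{bilinear}

We first treat one triple of unit frequency intervals.

\begin{lemma}\label{tri}
Assume that $f_i\in\DD$ has spectrum in $[k_i-1,k_i+1]$, $i=1,2,3$, and that $|k_1|\ge M$. Let
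\[
\lambda=\max_i\jb{k_i},\qquad\Gamma=\sum_{i<j}\gamma(k_i,k_j),\qquad m=\jb{k_2}^{1/2}\jb{k_3}^{1/2}.
\]
Then
\[
m\,\Big|\iint f_1f_2f_3\,dxdt\Big|\lesssim\lambda^{-\delta}\,\Gamma\,\big(\|f_1\|_{Z_{k_1}}+\jb{k_1}^{-1}\|\LL f_1\|\big)\|f_2\|_{Z_{k_2}}\|f_3\|_{Z_{k_3}}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tri}]
We normalize the last three factors on the right to be $1$, and we may assume $|k_1+k_2+k_3|\le3$. Let $\mu=\min_i\jb{k_i}$. The two largest of the numbers $|k_i|$ differ by $O(\mu)$, so
\begin{equation}\label{gammamu}
\mu^{-\al/2}\lesssim\Gamma.
\end{equation}

{\bf Case 1: $\min(|k_2|,|k_3|)<M$.} Here $m\lesssim\lambda^{1/2}$ and $\Gamma\gtrsim1$. We apply \eqref{bil} to the factors of lowest and highest frequency, and we put the remaining factor in $L^2$. This gives the bound $\lambda^{1/2}\lambda^{-\al/2}=\lambda^{-\delta}$.

{\bf Case 2: $|k_i|\ge M$ for all $i$.} Let $L=2^{-8}\mu\lambda^\al$, so that $L\ge L_{k_i}$ for each $i$. For $\xi\ge\zeta>0$ we have $\omega(\xi+\zeta)-\omega(\xi)-\omega(\zeta)\ge\al\zeta\xi^\al$. Hence, if $|\xi_i-k_i|\le1$ and $\xi_1+\xi_2+\xi_3=0$,
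\[
|\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3)|\ge(\mu/2)(\lambda/4)^\al\ge8L.
\]
Write $f_i=f_i'+f_i''$, where $f_i'=Q_{k_i,L}f_i$. By \eqref{geom}, $|\tau-\omega(\xi)|\le5L/2$ on the Fourier support of $f_i'$. Therefore $\iint f_1'f_2'f_3'=0$, and
\[
\iint f_1f_2f_3=\iint f_1''f_2f_3+\iint f_1'f_2''f_3+\iint f_1'f_2'f_3''=:I_1+I_2+I_3.
\]
In $I_i$ we put $f_i''$ in $L^2$ and apply \eqref{bil} to the other two factors. For $\{i,j,l\}=\{1,2,3\}$ this gives
\begin{equation}\label{Ii}
|I_i|\lesssim\|f_i''\|\,\gamma(k_j,k_l)\lesssim(\mu\lambda^\al)^{-1/2}\gamma(k_j,k_l).
\end{equation}
If $\jb{k_1}\ge\lambda/4$, then $m\lesssim(\mu\lambda)^{1/2}$, and \eqref{Ii} proves the lemma.

If $\jb{k_1}<\lambda/4$, then $\jb{k_2},\jb{k_3}\ge\lambda/2$. So $\mu=\jb{k_1}$ and $\gamma(k_1,k_2)+\gamma(k_1,k_3)\lesssim\lambda^{-\al/2}$. Since $m\le\lambda$, the bounds \eqref{Ii} and \eqref{gammamu} give
\[
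m(|I_2|+|I_3|)\lesssim\lambda^{-2\delta}\mu^{-1/2}\le\lambda^{-\delta}\mu^{-\al/2}\lesssim\lambda^{-\delta}\Gamma.
\]
For $I_1$ we use \eqref{highmod}, which gives $\|f_1''\|\lesssim\mu/L\lesssim\lambda^{-\al}$. Thus $m|I_1|\lesssim\lambda^{-2\delta}\gamma(k_2,k_3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonlin}]
Let $z\in\DD$. By \eqref{bil},
\[
\Big|\iint awz\Big|\lesssim\sum_{|k_1+k_2+k_3|\le3}\gamma(k_1,k_2)\|P_{k_1}a\|_{Z_{k_1}}\|P_{k_2}w\|_{Z_{k_2}}\|P_{k_3}z\|.
\]
Lemma \ref{sum} now gives \eqref{n0}.

For \eqref{n2} we have to bound
\[
\Lambda(z)=\sum_{|k_1|\ge M}\ \sum_{k_2,k_3}\iint P_{k_1}a\cdot JP_{k_2}w\cdot J^{-1}\partial_xP_{k_3}z\,dxdt.
\]
By \eqref{kernel}, the operators $J$ and $J^{-1}\partial_x$ cost a factor $O(m)$ in total, with $m$ as in Lemma \ref{tri}.

For \eqref{n1} we set $w=a$ and use the symmetry between the first two factors. The form to be bounded is then
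\[
\Lambda(z)=\sum_{M\le|k_1|\le|k_2|}\ \sum_{k_3}c_{k_1,k_2}\iint P_{k_1}a\cdot P_{k_2}w\cdot\partial_xP_{k_3}z\,dxdt,\qquad c_{k_1,k_2}\in\{1,2\}.
\]
In the nonzero terms $\jb{k_3}\lesssim\jb{k_2}$, so the derivative again costs a factor $O(m)$.

In both cases we normalize $\|a\|_A\|w\|_Z=1$. For dyadic $N$, let $\Lambda_N$ be the part of $\Lambda$ with $N\le\max_i\jb{k_i}<2N$. Then
\[
|\Lambda_N(z)|\lesssim N^{-\delta}\|z\|_Z\qquad\text{and}\qquad|\Lambda_N(z)|\lesssim N\|z\|.
\]
The first bound follows from Lemmas \ref{tri} and \ref{sum}. The second follows from the proof of \eqref{n0}, since $m\lesssim N$.

Split $z=z'+z''$, where $W_b^{-1}z'$ is the part of $W_b^{-1}z$ with time frequencies $|\tau|\le N^4$. By Proposition \ref{embed} and the choice of $\beta$,
\[
\|z'\|_Z\lesssim N^{4(1-2\beta)}\|z\|_{X_b^\beta}=N^{\delta/2}\|z\|_{X_b^\beta},\qquad\|z''\|\lesssim N^{-4\beta}\|z\|_{X_b^\beta}\le N^{-3/2}\|z\|_{X_b^\beta}.
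\]
Hence $|\Lambda_N(z)|\lesssim(N^{-\delta/2}+N^{-1/2})\|z\|_{X_b^\beta}$. Summing over $N$ and using duality, we obtain \eqref{n1} and \eqref{n2}.
\end{proof}

\end{document}
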